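\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lined,boxed,ruled,algo2e,linesnumbered]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hist}{\mathcal{F}}
\newcommand{\mis}{\mathcal{M}}

\title{Why Greedy Algorithms for Maximal Independent Set and\\ Maximal Matching Run in Sublinear Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

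\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph in which no neighborhood contains more than $\beta$ pairwise non-adjacent vertices. Assadi and Solomon (ICALP 2019) proved that a maximal independent set (MIS) of $G$ can be found deterministically in $O(n\beta)$ time, and a maximal matching (MM) in $O(n\log n\cdot\beta)$ time, in expectation and with high probability. Their MIS bound rests on one inequality: the degrees in an independent set sum to at most $n\beta$. Their MM bound takes considerably more work.

\smallskip

We give a short proof of the whole theorem, in which the MM bound comes from the same inequality and a greedy coloring. The algorithm is the textbook greedy one, run in any vertex order, except that it tries one random neighbor alongside each neighbor it scans. It does not use $\beta$ and needs only a bit per vertex besides its output. For the analysis, we color the processed vertices greedily in reverse order. The expected cost of a vertex is at most its degree divided by its color, so the $k$-th color class accounts for at most $n\beta/k$, and the theorem follows by summing over $k$.
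\end{abstract}

\section{Introduction}\label{sec:intro}

Greedy algorithms find a maximal independent set (MIS) and a maximal matching (MM) in time linear in the size of the graph. On general graphs this cannot be improved: Assadi, Chen, and Khanna~\cite{ACK19} showed that both problems need $\Omega(n^2)$ time on $n$-vertex graphs, even with randomization.

Assadi and Solomon~\cite{AS19} found a way around this barrier. They measured the runtime in terms of the \emph{neighborhood independence number} $\beta(G)$, the largest number of pairwise non-adjacent vertices that have a common neighbor. This parameter is a constant on many classes that contain dense graphs, such as line graphs, unit-disk graphs, and claw-free graphs. They showed that both problems can be solved in time $n\cdot\beta(G)$, up to a logarithmic factor for MM.

The two halves of their theorem have very different proofs. For MIS, it is enough to count the edges leaving an independent set. For MM, they design a sampling process with a changing degree threshold, prove a structural lemma by the probabilistic method, and wrap the process in a search for the value of $\beta(G)$. This raises a natural question:
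\begin{quote}
\emph{Does the count that proves the MIS bound also prove the MM bound?}
\end{quote}
We show that it does, once it is applied to each class of a suitable greedy coloring.

\subsection{Our Contributions}\label{sec:results}

We give a new, self-contained proof of the main result of~\cite{AS19}.

\begin{result}[Assadi and Solomon~\cite{AS19}]\label{res:main}
Given an $n$-vertex graph $G$, and without knowing $\beta(G)$, one can compute
\begin{enumerate}[$(i)$,nosep]
\item a maximal independent set, deterministically, in $O(n\cdot\beta(G))$ time;
\item a maximal matching in $O(n\log n\cdot\beta(G))$ time, both in expectation and with high probability.
\end{enumerate}
\end{result}

The model is that of~\cite{AS19}. The graph is stored in adjacency arrays, so reading the degree of a vertex or its $j$-th neighbor takes $O(1)$ time. Drawing a uniformly random neighbor also takes $O(1)$ time.\footnote{It suffices to have uniform random numbers from $\{1,\ldots,n\}$. Reducing such a number modulo $\deg(v)$ selects each neighbor of $v$ with probability at least $1/(2\deg(v))$, which at most doubles the bounds in Section~\ref{sec:mm}.} ``With high probability'' means with probability at least $1-n^{-c}$, for any desired constant $c$.

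Part $(i)$ is already as simple as one could wish, and we keep the argument of~\cite{AS19} for it. Our contribution is the proof of part $(ii)$. To our knowledge, the only previous proof of this part is the original one, and we compare with it in the next two paragraphs.

\paragraph{The Algorithm.} The algorithm of~\cite{AS19} keeps the set $U$ of unmatched vertices still in play in a data structure that supports sampling and deletion. It repeatedly draws a vertex from $U$ and treats it in one of two ways, according to whether its degree is below $4n\beta(G)/|U|$. When $\beta(G)$ is unknown, it is restarted with doubling guesses. Our algorithm makes one pass over the vertices in any order, and has no data structure for sampling, no threshold, and no restarts.

\paragraph{The Analysis.} The analysis of~\cite{AS19} splits $U$ into good and bad vertices. It uses a random permutation to extract from the bad vertices an independent set with many outgoing edges, and concludes that at least half of $U$ is good. It then compares the waiting times of the process with exponential random variables. We replace the structural part by a greedy coloring (Lemma~\ref{lem:main}). This lemma holds in \emph{every} execution, so the expectation bound is immediate and the tail bound is a few standard lines.

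\subsection{Other Implications}\label{sec:implications}

The proof gives two further facts at no extra cost.
\begin{enumerate}[(a)]
\item \emph{Arbitrary vertex order:} As with MIS, the bound for MM holds for every order of the vertices. The algorithm needs randomness only to choose neighbors. Some randomness is necessary, since deterministic algorithms need $\Omega(n^2)$ time already for $\beta(G)=2$~\cite{AS19}.
\item \emph{A smaller logarithm:} On graphs of average degree $\bar d$, the expected runtime is in fact $O(n\beta(G)\log(2+\bar d/\beta(G)))$; see the end of Section~\ref{sec:mm}. On dense graphs with small $\beta(G)$, a logarithmic gap to the $\Omega(n\beta(G))$ lower bound of~\cite{AS19} remains.
\end{enumerate}

\subsection*{Preliminaries and Notation}

Throughout, $G(V,E)$ is a simple graph, and $v_1,\ldots,v_n$ are its vertices in an arbitrary fixed order. We write $N(v)$ for the set of neighbors of $v$, and $\deg(v):=|N(v)|$. We assume $E\neq\emptyset$, so that $\beta:=\beta(G)\geq1$; on an edgeless graph both algorithms stop in $O(n)$ time. Finally, $H_k:=1+\frac12+\cdots+\frac1k\leq1+\ln k$.

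\section{Technical and Conceptual Highlights}\label{sec:high-level}

Suppose an unmatched vertex $v$ has $f\geq1$ unmatched neighbors. Random sampling finds one of them after $\deg(v)/f$ attempts in expectation. This can be as large as $\deg(v)$, so we have to explain why $f$ cannot be small too often.

Consider first the extreme case in which every vertex that looks for a partner sees $f=1$. Each such vertex takes its only available neighbor, so none of its neighbors will look for a partner later. The searching vertices therefore form an independent set, and their total degree is at most $n\beta$, exactly as for MIS.

In general, a searching vertex has at most $f-1$ neighbors that search after it. If we color the searching vertices greedily from last to first, then this vertex gets one of the colors $1,\ldots,f$. So vertices of color $k$ pay at most a $1/k$ fraction of their degree, and they form an independent set. The total cost is at most $n\beta\cdot(1+\frac12+\frac13+\cdots+\frac1n)$.

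The coloring appears only in the analysis. It accounts for a whole execution at once, whereas the lemma of~\cite{AS19} describes the set $U$ at a single moment and vouches for only half of its vertices. This is why we do not need to pick the next vertex at random.

\subsubsection*{Technical Comparison with Prior Work}

Our closest predecessor is~\cite{AS19}, which builds on the randomized greedy matching algorithms of~\cite{DF91,ADFS95}. We take from it Section~\ref{sec:mis}, and the idea of sampling among all neighbors of a vertex and rejecting the matched ones. A pass over the vertices in arbitrary order, with a fixed number of samples per vertex, is used by Mahabadi, Roghani, and Tarnawski~\cite{MRT25} to sparsify a general graph; they point to a similar step of Chen, Kannan, and Khanna~\cite{CKK20}. That pass need not produce a maximal matching. Later work on bounded neighborhood independence includes sparsifiers for approximate maximum matching~\cite{MS20} and algorithms for MIS and MM in the Congested Clique~\cite{CEFH25}.

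Our tools are classical. Greedy coloring along an order in which each vertex has few previously colored neighbors is the standard degeneracy argument~\cite{SW68,MB83}. The tail bound is the usual proof of a multiplicative Chernoff--Azuma inequality (see, e.g.,~\cite{KQ21}).

A relative of Lemma~\ref{lem:main} is known in online learning. Alon, Cesa-Bianchi, Gentile, and Mansour~\cite[Lemma~10]{ACGM13} used Tur\'an's theorem to show that a $K$-vertex digraph with independence number $\alpha$ and in-degrees $d^-_i$ satisfies $\sum_i1/(1+d^-_i)\leq2\alpha\ln(1+K/\alpha)$. Directing edges from later to earlier searching vertices and applying this inside each neighborhood would give our lemma up to a constant factor. We do not use their result: our orientation is acyclic, and so greedy coloring suffices.

\section{Maximal Independent Set}\label{sec:mis}

This section reproduces the argument of~\cite{AS19}, so that the proof of Result~\ref{res:main} is complete.

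\begin{algorithm2e}[h!]
\caption{Greedy Maximal Independent Set.}\label{alg:mis}
\DontPrintSemicolon
Start with $\mis=\emptyset$ and all vertices unmarked.\;
\For{$i=1$ \KwTo $n$}{
  \lIf{$v_i$ is unmarked}{add $v_i$ to $\mis$ and mark every vertex of $N(v_i)$.}
}
\Return $\mis$.\;
\end{algorithm2e}

\begin{theorem}\label{thm:mis}
Algorithm~\ref{alg:mis} outputs a maximal independent set of $G$ in $O(n\beta)$ time.
\end{theorem}

The following claim is the only place in the paper where the definition of $\beta$ is used.

\begin{claim}\label{clm:count}
Every independent set $I$ of $G$ satisfies $\sum_{v\in I}\deg(v)\leq n\beta$.
\end{claim}
\begin{proof}
We have $\sum_{v\in I}\deg(v)=\sum_{w\in V}|N(w)\cap I|$. Each set $N(w)\cap I$ is independent and lies in a neighborhood, so it has at most $\beta$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
A vertex joins $\mis$ exactly when no earlier neighbor has joined, so $\mis$ is an MIS. The runtime is $O(n+\sum_{v\in\mis}\deg(v))$, which is $O(n\beta)$ by Claim~\ref{clm:count}.
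\end{proof}

\section{Maximal Matching}\label{sec:mm}

In the textbook greedy algorithm, each vertex that is still unmatched scans its neighbors until it finds a partner. We add one random trial to every step of this scan. The scan guarantees maximality, and the random trials provide the speed.

\begin{algorithm2e}[h!]
\caption{Greedy Maximal Matching with Random Trials.}\label{alg:mm}
\DontPrintSemicolon
Start with $M=\emptyset$ and all vertices unmatched.\;
\For{$i=1$ \KwTo $n$}{
  $j\leftarrow1$.\;
  \While{$v_i$ is unmatched and $j\leq\deg(v_i)$}{
    Let $x$ be the $j$-th neighbor of $v_i$, and draw $y$ uniformly at random from $N(v_i)$.\;
    \lIf{$x$ or $y$ is unmatched}{match $v_i$ to the first unmatched one of $x,y$ in $M$.}
    $j\leftarrow j+1$.\;
  }
}
\Return $M$.\;
\end{algorithm2e}

\begin{theorem}\label{thm:mm}
Algorithm~\ref{alg:mm} always outputs a maximal matching of $G$. Its runtime is $O(n\log n\cdot\beta)$ in expectation and with high probability.
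\end{theorem}

We call the $i$-th iteration of the \textbf{for} loop \emph{turn $i$}, and each iteration of the \textbf{while} loop a \emph{step}. Matched vertices stay matched. Because of the scan, if $v_i$ and some neighbor of it are both unmatched at the start of turn $i$, then $v_i$ is matched during that turn. Hence no edge ends with two unmatched endpoints, and $M$ is maximal.

Let $X_i$ be the number of steps in turn $i$, and let $X:=\sum_{i=1}^nX_i$. We store one bit per vertex to record whether it is matched, so the runtime is $O(n+X)$. It remains to bound $X$.

\begin{definition}[Active vertices and prices]\label{def:price}
The vertex $v_i$ is \emph{active} if it is unmatched at the start of turn $i$. Let $f_i$ be the number of its unmatched neighbors at that moment. The \emph{price} of turn $i$ is
\[
\mu_i:=\frac{\deg(v_i)}{\max\{1,f_i\}}\quad\text{if $v_i$ is active,}\qquad\qquad\mu_i:=0\quad\text{otherwise.}
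\]
\end{definition}

Let $\hist_i$ denote the history of the execution before turn $i$. Note that $\hist_i$ determines $\mu_i$.

\begin{claim}\label{clm:turn}
For every $i$, we have $\Ex[X_i\mid\hist_i]\leq\mu_i$.
\end{claim}
\begin{proof}
If $v_i$ is not active, then $X_i=0$. If it is active and $f_i=0$, then $X_i=\deg(v_i)=\mu_i$. Otherwise, each step draws an unmatched $y$, and so ends the turn, with probability $f_i/\deg(v_i)=1/\mu_i$. Thus $X_i$ is dominated by a geometric random variable with mean $\mu_i$.
\end{proof}

The prices are random and depend on one another, but their sum obeys a deterministic bound.

\begin{lemma}\label{lem:main}
In every execution of Algorithm~\ref{alg:mm}, $\sum_{i=1}^n\mu_i\leq n\beta H_n$.
\end{lemma}
\begin{proof}
Color the active vertices in decreasing order of index, giving each one the least positive integer not yet used on any of its neighbors. When an active vertex $v_i$ is colored, its colored neighbors are active vertices of later turns, so they were still unmatched at the end of turn $i$. If $f_i=0$, there are no such neighbors. If $f_i\geq1$, there are at most $f_i-1$, because turn $i$ matched one of the $f_i$ unmatched neighbors to $v_i$. In both cases the color of $v_i$ is at most $\max\{1,f_i\}$.

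Therefore, if $v_i$ has color $k$, then $\mu_i\leq\deg(v_i)/k$. The set $I_k$ of vertices of color $k$ is independent, so Claim~\ref{clm:count} gives
\begin{equation}\label{eq:main}
\sum_{i=1}^n\mu_i\;\leq\;\sum_{k=1}^n\frac1k\sum_{v\in I_k}\deg(v)\;\leq\;\sum_{k=1}^n\frac{n\beta}{k}\;=\;n\beta H_n.\qedhere
\end{equation}
\end{proof}

Claim~\ref{clm:turn} and Lemma~\ref{lem:main} give $\Ex[X]\leq\Ex[\sum_i\mu_i]\leq n\beta H_n$, which is the expectation bound in Theorem~\ref{thm:mm}. For the tail, we only need to add that no turn has more than $n$ steps.

\begin{claim}\label{clm:tail}
For every $t\geq0$, we have $\Pr\left(X\geq2n\beta H_n+tn\right)\leq e^{-t}$.
\end{claim}
\begin{proof}
Since $X_i/n\in[0,1]$ and $e^z\leq1+2z$ on $[0,1]$, Claim~\ref{clm:turn} yields
\[
\Ex\left[e^{X_i/n}\mid\hist_i\right]\;\leq\;1+2\mu_i/n\;\leq\;e^{2\mu_i/n}.
\]
Let $Z_0:=1$ and $Z_i:=Z_{i-1}\cdot e^{(X_i-2\mu_i)/n}$. As $\hist_i$ determines $Z_{i-1}$ and $\mu_i$, we get $\Ex[Z_i\mid\hist_i]\leq Z_{i-1}$, and hence $\Ex[Z_n]\leq1$. By Lemma~\ref{lem:main}, the event in the claim implies $Z_n\geq e^t$. By Markov's inequality, this has probability at most $e^{-t}$.
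\end{proof}

Taking $t=c\ln n$ shows that the runtime is $O((\beta+c)\cdot n\log n)$ with probability at least $1-n^{-c}$. This proves Theorem~\ref{thm:mm}, and Theorems~\ref{thm:mis} and~\ref{thm:mm} together prove Result~\ref{res:main}.

\subsection*{A Smaller Logarithm}

Let $\bar d$ and $\Delta$ be the average and maximum degree of $G$, and let $K:=\lceil\bar d/\beta\rceil$. In Eq~\eqref{eq:main}, the colors $k>K$ contribute at most $\frac1K\sum_{v\in V}\deg(v)=n\bar d/K\leq n\beta$ in total. So $H_n$ can be replaced by $H_K+1$ in Lemma~\ref{lem:main}, and the expected runtime of Algorithm~\ref{alg:mm} is
\[
O\left(n\beta\cdot\log\left(2+\bar d/\beta\right)\right).
\]
Since $X_i\leq\Delta$, we may also divide by $\Delta$ instead of $n$ in the proof of Claim~\ref{clm:tail}. The same bound then holds with high probability, up to an additive term of $O(\Delta\log n)$.

\end{document}
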